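\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\inlaw}{\stackrel{\mathcal{L}}{\Longrightarrow}}

\begin{document}

\title{A short proof of the CLT for the $L^{2}$ norm of increments of local
times of L\'evy processes as time goes to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L^x_t$ be the local time of a symmetric L\'evy process whose exponent
$\psi$ varies regularly at zero with index $1<\beta\le2$. Marcus and Rosen
proved, under further conditions on $\psi'$ and $\psi''$, that
\[
\frac{\int (L^{x+1}_t-L^x_t)^2\,dx-E\int (L^{x+1}_t-L^x_t)^2\,dx}
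{t\sqrt{\psi^{-1}(1/t)}}
\]
has an explicit mixed normal limit in law as $t\to\infty$. We give a short,
elementary proof that needs no conditions on the derivatives of $\psi$. One
variance inequality removes low frequencies, high frequencies and short time
lags. The moments of what remains are found from the rank of the incidence
matrix of a graph and dominated convergence.
\end{abstract}

\section{Introduction}

Mixed normal limits for spatial increments of local times go back to
Dobrushin's work \cite{D} on the simple random walk. The squared $L^2$ norm of
the increments,
\[
H_t=\int (L^{x+1}_t-L^x_t)^2\,dx,
\]
is a continuous analogue of the Hamiltonian of a one-dimensional polymer
model. (Integrals without limits are over $\R$.) For the local time $L^x_t$ of
Brownian motion, Chen, Li, Marcus and Rosen \cite{CLMR} showed that, as
$t\to\infty$,
\begin{equation}\label{bm}
\frac{H_t-4t}{t^{3/4}}\inlaw
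\Big(\frac{64}{3}\int (L_1^x)^2\,dx\Big)^{1/2}\eta,
\end{equation}
with $\eta$ an independent standard normal random variable.

Shorter proofs of (\ref{bm}) were given by Rosen \cite{R2}, with stochastic
integrals, and by Hu and Nualart \cite{HN}, with the Clark--Ocone formula.
Campese \cite{C} and Campese, Lengert and Podolskij \cite{CLP} treat more
general functions of the increments, using the fact that Brownian local time
is a semimartingale in $x$. All of these arguments concern Brownian motion.
The extension to L\'evy processes is due to Marcus and Rosen
\cite[Theorem 1.1]{MR}, and was published in \cite{MR2} together with a
companion theorem on small increments. Theirs is the only proof of it that we
know. It applies difference operators to Kac's moment formula and bounds the
many resulting terms by means of detailed estimates for the transition
densities and their first and second differences.

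Let $X=\{X_t,\,t\ge0\}$ be a symmetric L\'evy process with
$Ee^{ipX_t}=e^{-t\psi(p)}$. We make two assumptions:
\begin{align}
&1.\quad \psi\text{ is regularly varying at $0$ with index }1<\beta\le 2;
\label{c1}\\
&2.\quad \int\frac{dp}{1+\psi(p)}<\infty.\label{c2}
\end{align}
The second is equivalent to the existence of the local time $L_t^x$ as the
density of the occupation measure of $X$ on $[0,t]$; see
\cite[Chapter V, Theorem 1]{Be}. As in \cite{MR}, $\psi^{-1}$ is the inverse
of an increasing function asymptotic to $\psi$ at zero.

\begin{theorem}\label{main}
Assume (\ref{c1}) and (\ref{c2}). Then, as $t\to\infty$,
\begin{equation}\label{clt}
\frac{H_t-EH_t}{t\sqrt{\psi^{-1}(1/t)}}\inlaw
(8c_{\psi,1})^{1/2}\Big(\int (L^x_{\beta,1})^2\,dx\Big)^{1/2}\eta .
\end{equation}
Here $L^x_{\beta,1}$ is the local time at time $1$ of the symmetric stable
process with exponent $|p|^\beta$, $\eta$ is a standard normal random variable
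independent of it, and
\[
c_{\psi,1}=\frac{16}{\pi}\int_0^\infty\frac{\sin^4(p/2)}{\psi^2(p)}\,dp .
\]
The mean $EH_t$ in (\ref{clt}) may be replaced by $4c_{\psi,0}t$, where
\[
c_{\psi,0}=\frac2\pi\int_0^\infty\frac{\sin^2(p/2)}{\psi(p)}\,dp .
\]
\end{theorem}

This is the theorem of \cite{MR} without its third hypothesis, which imposes
bounds on $\psi'$ and $\psi''$. The proof uses neither estimates of transition
densities nor stochastic calculus.

Several ideas come from earlier work. From \cite{MR} we keep the method of
moments, the removal of a neighborhood of the diagonal in time by a variance
estimate, and the description of the leading terms by a multigraph made of
cycles of order two. The Fourier expansion (\ref{mom}) over orderings of time
intervals is a standard tool for intersection local times; see, for example,
Markowsky \cite{Ma}. The computation in Lemma \ref{stable} is also standard,
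and a version of it is in Hong and Yu \cite[Section 2]{HY}. Second order limit
laws for additive functionals were obtained from moments by Rosen \cite{R1}.
Nualart and Xu \cite{NX} obtain such laws in Fourier variables, treating
alternate time gaps on different scales, as we do in Subsection \ref{ss-main}.

What we add is a truncation in frequency, which is justified by the variance
inequality of Lemma \ref{var}. After it, every term in the expansion of a
moment is nonnegative, and the negligible terms are identified by counting the
components of a graph.

In Section \ref{s-proof} we deduce the theorem from three lemmas. Section
\ref{s-psi} collects the facts about $\psi$ that we need. The three lemmas are
proved in Sections \ref{s-mom}--\ref{s-var}.

\section{Proof of Theorem \ref{main}}\label{s-proof}

Put
\[
h=h(t)=\psi^{-1}(1/t),\qquad \alpha=\int (L^x_{\beta,1})^2\,dx,\qquad
Z=(4\pi\alpha)^{1/2}\eta .
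\]
The function $h$ is regularly varying at infinity with index $-1/\beta$, and
$t\psi(h)\to1$; see \cite[Theorem 1.5.12]{BGT}. In particular $h\to0$ and
$th\to\infty$. The letters $c$ and $C$ denote positive finite constants that
do not depend on $t$, and $\|\cdot\|_2$ is the norm of $L^2(\R)$.

By a \emph{weight} we mean a bounded, even, nonnegative Borel function on
$\R$. For a weight $f$ and $0\le\tau_1<\tau_2\le t$, let
\begin{equation}\label{Y}
Y_t(f;\tau_1,\tau_2)=\int f(p)
\iint\limits_{\substack{0<r<s<t\\ \tau_1<s-r\le\tau_2}}
\cos\big(p(X_s-X_r)\big)\,dr\,ds\,dp .
\end{equation}
We use this definition in two cases. If $f$ has compact support, the integral
converges absolutely, and since $f$ is even the cosine can be replaced by
$e^{ip(X_s-X_r)}$. If $(\tau_1,\tau_2)=(0,t)$, the time integral equals
$\frac12|\int_0^te^{ipX_s}ds|^2\ge0$, and any weight is allowed.

Since $\int_0^te^{ipX_s}ds$ is the Fourier transform of $x\mapsto L^x_t$,
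Plancherel's theorem gives
\begin{equation}\label{planch}
\pi\int (L^x_t)^2\,dx=Y_t(1;0,t),\qquad H_t=Y_t(w;0,t),\qquad
w(p):=\frac4\pi\sin^2(p/2).
\end{equation}
By Lemma \ref{psi} below $w/\psi\in L^2(\R)$, and from the definition of
$c_{\psi,1}$,
\begin{equation}\label{const}
4\pi\|w/\psi\|_2^2=8c_{\psi,1}.
\end{equation}
Thus the right-hand side of (\ref{clt}) is $\|w/\psi\|_2\,Z$.

Let $f\le w$ be a continuous weight with compact support in
$\R\setminus\{0\}$. For $t>1$,
\begin{equation}\label{split}
H_t=Y_t(f;\sqrt t,t)+Y_t(f;0,\sqrt t)+Y_t(w-f;0,t).
\end{equation}
The proof has three steps.
\begin{enumerate}
\item The moments of the first term, divided by $t\sqrt h$, converge.
\item On this scale the fluctuations of the second term vanish, and those of
the third are small when $f$ is close to $w$.
\item The limiting moments determine a distribution.
\end{enumerate}
Each step is one of the following lemmas. Conditions (\ref{c1}) and (\ref{c2})
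are assumed throughout.

\begin{lemma}\label{moments}
Let $f$ be a continuous weight with compact support in $\R\setminus\{0\}$. For
every integer $m\ge1$,
\[
\lim_{t\to\infty}E\bigg(\frac{Y_t(f;\sqrt t,t)}{t\sqrt h}\bigg)^m
=\|f/\psi\|_2^m\,EZ^m .
\]
\end{lemma}

\begin{lemma}\label{var}
There are constants $C$ and $\tau_0$, depending only on $\psi$, with the
following property. Let $f\le w$ be a weight and $\tau_0\le\tau\le t$. If $f$
has compact support, or if $\tau=t$, then
\[
\Var Y_t(f;0,\tau)\le C\,t\,\tau h(\tau)\,\|f/\psi\|_2^2 .
\]
Moreover, $EH_t=4c_{\psi,0}t+O(th)$ as $t\to\infty$.
\end{lemma}

\begin{lemma}\label{det}
There is a constant $C$ such that $EZ^{2k}\le C^k(2k)!$ for all $k\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{det} the moment generating function of $Z$ is finite near zero.
Convergence of all moments to those of such a variable implies convergence in
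law \cite[Theorems 30.1 and 30.2]{Bi}. Hence, by Lemma \ref{moments},
$Y_t(f;\sqrt t,t)/(t\sqrt h)$ converges in law to $\|f/\psi\|_2Z$, and its
mean tends to zero.

The function $\tau h(\tau)$ is regularly varying with index $1-1/\beta>0$. So
by Lemma \ref{var} the second term in (\ref{split}) has variance $o(t^2h)$.
The third has variance at most $Ct^2h\|(w-f)/\psi\|_2^2$. Since
$|e^{ix}-e^{iy}|\le|x-y|$, for every real $\lambda$,
\[
\limsup_{t\to\infty}\bigg|E\exp\Big(i\lambda\frac{H_t-EH_t}{t\sqrt h}\Big)
-E\exp\big(i\lambda\|f/\psi\|_2Z\big)\bigg|
\le C|\lambda|\,\|(w-f)/\psi\|_2,
\]
where $C$ does not depend on $f$. Now let $f$ increase to $w$. Then
$f/\psi\to w/\psi$ in $L^2(\R)$, and (\ref{clt}) follows from (\ref{const}).
The last assertion of the theorem follows from Lemma \ref{var}, because
$th=o(t\sqrt h)$.
\end{proof}

\begin{remark}
For Brownian motion $B$ we have $\psi(p)=p^2/2$, $c_{\psi,0}=1$,
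$c_{\psi,1}=8/3$ and $t\sqrt h=2^{1/4}t^{3/4}$. The process with exponent
$p^2$ is $\sqrt2B$, so $\alpha$ has the law of $2^{-1/2}\int(L^x_1)^2dx$. The
powers of $2$ cancel and Theorem \ref{main} becomes (\ref{bm}).
\end{remark}

\section{Estimates for the L\'evy exponent}\label{s-psi}

Fix $\gamma\in(1,\beta)$. Potter's bound \cite[Theorem 1.5.6]{BGT} provides
$\delta_0>0$ such that
\begin{equation}\label{potter}
\psi(y)/\psi(x)\ge\tfrac12(y/x)^\gamma,\qquad 0<x\le y\le\delta_0 .
\end{equation}
We write
\begin{equation}\label{R}
R_t(p)=\frac1{t^{-1}+\psi(p)},\qquad\text{so that}\qquad
\int_0^te^{-r\psi(p)}\,dr\le e\,R_t(p).
\end{equation}
The inequality comes from inserting the factor $e^{1-r/t}\ge1$.

\begin{lemma}\label{psi}
For each $\delta>0$, $\inf_{|p|\ge\delta}\psi(p)>0$. The function $w/\psi$ is
bounded and integrable. For all $p$ and $q$,
\begin{equation}\label{cs}
|\psi(p+q)-\psi(p)-\psi(q)|\le2\sqrt{\psi(p)\psi(q)},
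\end{equation}
and so $\sqrt\psi$ is subadditive. For all sufficiently large $t$,
\begin{gather}
t\psi(hv)\ge(|v|^\gamma-1)/4\qquad\text{whenever }|hv|\le\delta_0,\label{low}\\
\int R_t(p)\,dp\le Cth.\label{U}
\end{gather}
\end{lemma}

\begin{proof}
By symmetry, the L\'evy--Khintchine formula can be written as
$\psi(p)=\sigma^2p^2+\int|e^{ipx}-1|^2\nu(dx)$, where $2\nu$ is the L\'evy
measure. The vectors $\xi_p=(\sigma p,\,e^{ip\,\cdot}-1)$ in
$\mathbb C\oplus L^2(\nu)$ satisfy $\|\xi_p\|^2=\psi(p)$ and
$\|\xi_p-\xi_{-q}\|^2=\psi(p+q)$. Thus (\ref{cs}) is the Cauchy--Schwarz
inequality.

By (\ref{c2}), $e^{-\psi}$ is integrable, so $X_1$ has a density. Its
characteristic function $e^{-\psi}$ is therefore less than $1$ off the origin
and tends to $0$ at infinity. This gives the first assertion, and with
(\ref{c2}) it shows that $1/\psi$ is bounded and integrable on
$\{|p|\ge\delta\}$. For $0<p\le1$ and $n=\lceil1/p\rceil$, subadditivity gives
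$\psi(p)\ge\psi(np)/n^2\ge cp^2$. Hence $w/\psi$ is bounded and integrable.

Inequality (\ref{low}) is trivial for $|v|\le1$. For $|v|>1$ it follows from
(\ref{potter}) as soon as $t\psi(h)\ge1/2$. Finally, substituting $p=hv$ on
$\{|p|\le\delta_0\}$,
\[
\int R_t(p)\,dp\le th\int\frac{4\,dv}{3+|v|^\gamma}
+\int_{|p|>\delta_0}\frac{dp}{\psi(p)}\le Cth.\qedhere
\]
\end{proof}

\section{Moments as sums over pairings}\label{s-mom}

Let $\PP_m$ be the set of partitions of $\{1,\dots,2m\}$ into $m$ pairs. We
write a pair as $\ell=(a,b)$ with $a<b$. Given $P\in\PP_m$ and frequencies
$p=(p_\ell)_{\ell\in P}$, define the linear forms
\begin{equation}\label{u}
u_j=\sum_{\ell=(a,b)\in P:\ a<j\le b}p_\ell,\qquad 1\le j\le 2m+1.
\end{equation}
Then
\begin{equation}\label{step}
u_1=u_{2m+1}=0,\qquad u_{a+1}-u_a=p_\ell,\quad u_{b+1}-u_b=-p_\ell
\quad\text{for }\ell=(a,b)\in P.
\end{equation}
For a weight $f$ with compact support and $0\le\tau<t$ we have
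\begin{equation}\label{mom}
E\,Y_t(f;\tau,t)^m=m!\sum_{P\in\PP_m}\int_{\R^m}\int_{D_P}
\prod_{\ell\in P}f(p_\ell)\prod_{j=1}^{2m}e^{-r_j\psi(u_j)}\,dr\,dp,
\end{equation}
where
\[
D_P=\Big\{r\in(0,\infty)^{2m}:\ \sum_{j=1}^{2m}r_j<t,\quad
\sum_{a<j\le b}r_j>\tau\text{ for all }(a,b)\in P\Big\}.
\]
Indeed, the $m$-th power of (\ref{Y}) is an integral over $m$ time intervals,
each carrying a frequency. List their endpoints as $s_1<\dots<s_{2m}$, and put
$s_0=0$ and $r_j=s_j-s_{j-1}$. The intervals determine a pairing $P$ of the
indices, together with one of the $m!$ ways of numbering its pairs. The product
of the $m$ exponentials is $\exp(i\sum_ju_j(X_{s_j}-X_{s_{j-1}}))$, and
independence of the increments gives (\ref{mom}).

We first apply this to the stable process. For $Q\in\PP_k$ and
$q=(q_\ell)_{\ell\in Q}$, let $v_j$ denote the forms (\ref{u}) built from $Q$
and $q$. Let $\Delta=\{\rho\in(0,\infty)^{2k}:\sum_j\rho_j<1\}$ and, for
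$\theta>1$,
\[
J_Q(\theta)=\int_{\R^k}\int_\Delta\prod_{j=1}^{2k}e^{-\rho_j|v_j|^\theta}
\,d\rho\,dq .
\]

\begin{lemma}\label{stable}
For each $\theta>1$ there is a constant $C_\theta$ such that
$J_Q(\theta)\le C_\theta^k/k!$ for all $k\ge1$ and $Q\in\PP_k$. Furthermore,
\begin{equation}\label{alpha}
E(\pi\alpha)^k=k!\sum_{Q\in\PP_k}J_Q(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Keep only the $k$ factors with $j=a+1$, where $(a,b)\in Q$, and bound the
others by $1$. The form $v_{a+1}$ is $q_{(a,b)}$ plus frequencies of pairs that
begin before $a$. So the change of variables from $q$ to these $k$ forms is
triangular with Jacobian $1$. Each retained factor contributes at most
$C_\theta=\int_0^1\!\int e^{-\rho|v|^\theta}dv\,d\rho$, which is finite because
$\theta>1$. The other $k$ variables $\rho_j$ lie in a simplex of volume $1/k!$.
This proves the bound.

For (\ref{alpha}), apply (\ref{mom}) to the stable process with $t=1$,
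$\tau=0$ and $f=1_{[-N,N]}$. Let $N\to\infty$, and use (\ref{planch}) and
monotone convergence on both sides.
\end{proof}

\begin{proof}[Proof of Lemma \ref{det}]
We have $E\eta^{2k}=|\PP_k|=1\cdot3\cdots(2k-1)$. By Lemma \ref{stable},
$EZ^{2k}\le(4C_\beta)^k|\PP_k|^2\le(4C_\beta)^k(2k)!$.
\end{proof}

\section{Proof of Lemma \ref{moments}}\label{s-lim}

Choose $\delta\in(0,\delta_0]$ such that $f$ vanishes on $[-2\delta,2\delta]$.
Take $\tau=\sqrt t$ in (\ref{mom}), and split each integral according to the
set
\[
S=\{j\le 2m:\ |u_j|<\delta\}.
\]
This gives a finite sum of nonnegative terms,
\begin{equation}\label{sumT}
E\,Y_t(f;\sqrt t,t)^m=m!\sum_{P,S}T_t(P,S).
\end{equation}
By Lemma \ref{psi}, on the domain of $T_t(P,S)$,
\begin{equation}\label{gap}
\psi(u_j)\ge c\qquad\text{for }j\in\{1,\dots,2m\}\setminus S.
\end{equation}

Where the integrand is not zero, (\ref{step}) shows that
$|u_{j+1}-u_j|>2\delta$ for $1\le j\le2m$. Since $u_1=u_{2m+1}=0$, we need only
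consider sets $S=\{j_1<\dots<j_n\}$ with $j_1=1$ and $j_{i+1}-j_i\ge2$ for
$1\le i\le n$, where $j_{n+1}:=2m+1$. Such a set cuts $\{1,\dots,2m\}$ into the
$n$ \emph{blocks}
\[
B_i=\{j_i,\dots,j_{i+1}-1\}.
\]
Each block has at least two elements, so $n\le m$.

Let $G$ be the multigraph whose vertices are the blocks, and which has, for
each $(a,b)\in P$, an edge joining the block of $a$ to the block of $b$. The
degree of a vertex is the size of the block. We distinguish two cases.

\subsection{$G$ is a disjoint union of double edges}\label{ss-main}

Suppose that every component of $G$ consists of two vertices and two edges
joining them. Then $n=m=2k$ is even, $S$ is the set of odd indices, and
$B_i=\{2i-1,2i\}$. The components form a pairing $Q\in\PP_k$ of the blocks. Two
blocks of size two can be matched with each other in two ways, so each
$Q\in\PP_k$ arises from exactly $2^k$ terms $(P,S)$. We claim that each of them
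satisfies
\begin{equation}\label{mainlim}
\lim_{t\to\infty}\frac{T_t(P,S)}{(t^2h)^k}=\|f/\psi\|_2^{2k}J_Q(\beta).
\end{equation}

For $\ell=(a,b)\in Q$, write the frequencies of the pairs of $P$ that begin at
$2a-1$ and at $2a$ as $z_\ell$ and $hq_\ell-z_\ell$, respectively. Put
$r_{2j-1}=t\rho_j$ for $1\le j\le2k$, and leave the variables $r_{2j}$ as they
are. The Jacobian is $(t^2h)^k$. By (\ref{u}) and (\ref{step}),
\[
u_{2j-1}=hv_j,\qquad u_{2a}=hv_a+z_\ell,\qquad
u_{2b}=hv_b-z_\ell\ \text{ or }\ hv_b-hq_\ell+z_\ell .
\]

Fix the new variables and let $t\to\infty$. We may suppose that $f(z_\ell)>0$
for all $\ell$, since otherwise the integrand is zero. Then $u_{2j-1}\to0$,
while $|u_{2a}|$ and $|u_{2b}|$ tend to $|z_\ell|>2\delta$. So the constraints
defining $S$ eventually hold. The lower bounds in $D_P$ also eventually hold,
because the two sums associated with $(a,b)\in Q$ both contain the term
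$r_{2b-1}=t\rho_b$. The indicator of $\sum r_j<t$ tends to $1_\Delta(\rho)$.
Finally, $t\psi(hv_j)\to|v_j|^\beta$ by (\ref{c1}). Since $f$ and $\psi$ are
even and continuous, the integrand, including the indicator of its domain,
converges to
\[
1_\Delta(\rho)\prod_{j=1}^{2k}e^{-\rho_j|v_j|^\beta}
\prod_{\ell=(a,b)\in Q}f^2(z_\ell)\,e^{-(r_{2a}+r_{2b})\psi(z_\ell)} .
\]
The integral of this function is the right-hand side of (\ref{mainlim}).

On the domain of integration $|hv_j|<\delta\le\delta_0$. Therefore, by
(\ref{low}) and (\ref{gap}), for all large $t$ the integrand is at most
\[
C\,1_\Delta(\rho)\prod_{j=1}^{2k}e^{-\rho_j|v_j|^\gamma/4}\,e^{-cr_{2j}}
\prod_{\ell\in Q}f(z_\ell).
\]
This is integrable, since $J_Q(\gamma)<\infty$ and the factor $1/4$ is removed
by rescaling $q$. Dominated convergence proves (\ref{mainlim}).

By (\ref{alpha}), the contribution of these terms to (\ref{sumT}), divided by
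$(t\sqrt h)^{2k}$, converges to
\begin{equation}\label{total}
\begin{split}
(2k)!\,2^k\|f/\psi\|_2^{2k}\sum_{Q\in\PP_k}J_Q(\beta)
&=\|f/\psi\|_2^{2k}\,\frac{(2k)!}{2^kk!}\,E(4\pi\alpha)^k\\
&=\|f/\psi\|_2^{2k}\,EZ^{2k}.
\end{split}
\end{equation}

\subsection{All other graphs}

We show that every other term in (\ref{sumT}) is $o((t\sqrt h)^m)$. Here $m$
may be even or odd.

Suppose first that $G$ has a loop, so that some $(a,b)\in P$ lies within one
block. Then none of $a+1,\dots,b$ is in $S$, while $r_{a+1}+\dots+r_b>\sqrt t$
on $D_P$. By (\ref{gap}), $T_t(P,S)\le Ct^{2m}e^{-c\sqrt t}$, which tends to
zero.

Suppose now that $G$ has no loop. Let $d$ be the dimension of the span of the
linear forms $u_j$, $j\in S$. As $u_{j_1}=u_{j_{n+1}}=0$, this is also the span
of the $n$ differences $u_{j_{i+1}}-u_{j_i}$. Let $i(a)$ be the index of the
block containing $a$. By (\ref{step}), for real $\lambda_1,\dots,\lambda_n$,
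\[
\sum_{i=1}^n\lambda_i(u_{j_{i+1}}-u_{j_i})
=\sum_{\ell=(a,b)\in P}(\lambda_{i(a)}-\lambda_{i(b)})\,p_\ell .
\]
This form vanishes exactly when $\lambda$ is constant on each component of $G$.
So $n-d$ is the number of components. There are no loops and no vertices of
degree zero, so every component has at least two vertices. Hence $d\ge n/2$,
with equality only if every component has exactly two vertices.

Choose $S'\subset S$ with $|S'|=d$ such that the forms $u_j$, $j\in S'$, are
linearly independent. Enlarge $D_P$ to $[0,t]^{2m}$. The integral in $r_j$ is at
most $1/c$ if $j\notin S$, at most $t$ if $j\in S\setminus S'$, and at most
$eR_t(u_j)$ if $j\in S'$. Complete the forms $u_j$, $j\in S'$, to a linear
coordinate system on $\R^m$. The added coordinates range over a bounded set,
because $f$ has compact support. So (\ref{U}) gives
$T_t(P,S)\le Ct^{n-d}(th)^d$, that is,
\[
\frac{T_t(P,S)}{(t\sqrt h)^m}\le C\,(t\sqrt h)^{\,n-m}\,h^{\,d-n/2}.
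\]
Since $t\sqrt h\to\infty$ and $h\to0$, this tends to zero unless $n=m$ and
$d=n/2$. In that case all degrees are two and all components have two vertices,
which is the case of Subsection \ref{ss-main}.

Thus the odd moments in Lemma \ref{moments} tend to $0=EZ^m$, and the even
moments tend to (\ref{total}). \qed

\section{Bounds for the mean and variance}\label{s-var}

\begin{proof}[Proof of Lemma \ref{var}]
By (\ref{planch}),
\[
EH_t=\int w(p)\int_0^t(t-r)e^{-r\psi(p)}\,dr\,dp
=\int\frac{w(p)}{\psi(p)}\Big(t-\int_0^te^{-r\psi(p)}\,dr\Big)dp .
\]
The function $w/\psi$ is bounded and its integral is $4c_{\psi,0}$. So
(\ref{R}) and (\ref{U}) give $EH_t=4c_{\psi,0}t+O(th)$.

For the variance, assume first that $f$ has compact support. Write $X(I)$ for
the increment of $X$ over an interval $I$. Then $\Var Y_t(f;0,\tau)$ is the
integral of $f(p)f(q)$ times
\begin{equation}\label{cov}
Ee^{ipX(I)+iqX(J)}-Ee^{ipX(I)}\,Ee^{iqX(J)}
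\end{equation}
over $p$, $q$ and the endpoints of two intervals $I,J\subset[0,t]$ of length at
most $\tau$. Disjoint intervals contribute nothing. At the cost of a factor $2$
we may assume that $I$ begins first. Let $x,y,z$ be the successive gaps between
the four endpoints. Each is at most $\tau$, and $y$ is the length of $I\cap J$.
The expression (\ref{cov}) equals
\[
e^{-x\psi(p)}\Big(e^{-y\psi(p+q)}-e^{-y(\psi(p)+\psi(q))}\Big)e^{-z\psi(p^*)},
\]
where $p^*=p$ if $J\subset I$, and $p^*=q$ otherwise. The sign of the middle
factor does not depend on $y$. Take absolute values, multiply by
$e^{3-(x+y+z)/\tau}\ge1$, and integrate $x,y,z$ over $(0,\infty)$ and the left
endpoint of $I$ over $[0,t]$. With $R=R_\tau$, we obtain
\[
\Var Y_t(f;0,\tau)\le2e^3t\iint f(p)f(q)R(p)K(p,q)\,dp\,dq,
\]
where
\[
K(p,q)=\big(R(p)+R(q)\big)
\bigg|R(p+q)-\frac1{\tau^{-1}+\psi(p)+\psi(q)}\bigg| .
\]
By (\ref{cs}) and $R\le1/\psi$, for $p,q\ne0$,
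\[
K(p,q)\le\frac{\psi(p)+\psi(q)}{\psi(p)\psi(q)}\,R(p+q)\,
\frac{2\sqrt{\psi(p)\psi(q)}}{\psi(p)+\psi(q)}
=\frac{2R(p+q)}{\sqrt{\psi(p)\psi(q)}} .
\]
Put $g=f/\psi$. Using $\sqrt{\psi(q)}\le\sqrt{\psi(p)}+\sqrt{\psi(p+q)}$ and
$\psi R\le1$, we get
\begin{align*}
\Var Y_t(f;0,\tau)
&\le4e^3t\iint g(p)g(q)\sqrt{\psi(p)\psi(q)}\,R(p)R(p+q)\,dp\,dq\\
&\le4e^3t\iint g(p)g(q)\Big(R(p+q)+\sqrt{R(p)R(p+q)}\Big)\,dp\,dq\\
&\le8e^3t\,\|g\|_2^2\int R(p)\,dp .
\end{align*}
In the last step, the first term is $\int R\cdot(g*g)$, and
$g*g\le\|g\|_2^2$. For the second we apply the Cauchy--Schwarz inequality in
$q$ and then in $p$. Now (\ref{U}), with $\tau$ in place of $t$, gives the
stated bound.

Finally, let $\tau=t$ and let $f\le w$ be any weight. As $N\to\infty$ the
variables $Y_t(f1_{[-N,N]};0,t)$ increase to $Y_t(f;0,t)$, and their means
increase to $EY_t(f;0,t)\le EH_t<\infty$. The bound passes to the limit by
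Fatou's lemma.
\end{proof}

\end{document}
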